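\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Div}{div}

\title{A geometric problem without the Hopf Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Alexandrov, spheres are the only closed connected embedded
hypersurfaces of constant mean curvature in $\R^{n+1}$. Li and Nirenberg
found a version for a single direction: if the mean curvature at the top of
each vertical chord is at most that at the bottom, then, under two conditions
on the vertical tangent lines, there is a horizontal hyperplane of symmetry.
We give a short proof of their theorem. It consists in integrating one
nonnegative divergence, using Fubini's theorem and the fundamental theorem of
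calculus. A small addition removes their condition of finite order contact
and also yields the theorem of Li, Yan and Yao.
\end{abstract}

\section{Introduction}

\subsection{}
This note gives an elementary proof of the main theorem of Li and Nirenberg
\cite{LN2}. Let $M$ be a compact connected hypersurface without boundary,
embedded in $\R^{n+1}$, and smooth unless stated otherwise. By the
Jordan--Brouwer theorem it bounds a bounded connected open set $G$. We write
$X=(X',X_{n+1})$ and $\pi(X)=X'$, and call the $X_{n+1}$-direction
\emph{vertical}. Let $\nu=(\nu',\nu_{n+1})$ be the inner unit normal of $M$,
let $H$ be the average of the principal curvatures with respect to $\nu$,
and put
$$
T:=\{X\in M\ |\ \nu_{n+1}(X)=0\}.
$$
The hypothesis on the curvature is the following.

\medskip
\noindent{\bf Main Assumption.}\ If a vertical segment in $\overline G$ has
lower end $A\in M$ and upper end $B\in M$, then $H(B)\le H(A)$.

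\medskip
When $H$ is constant, $M$ is a sphere by Alexandrov's theorem \cite{A}. When
$H$ has a Lipschitz extension to $\R^{n+1}$ which is monotone in $X_{n+1}$,
$M$ has a horizontal hyperplane of symmetry, see Li \cite{Li,Li2}. The Main
Assumption by itself does not force symmetry, even for curves \cite{LN1}, and
two conditions at the points of $T$ are added to it in \cite{LN2}.

Given $\bar X\in T$, take orthonormal coordinates $(t,y,z)$, $y\in\R^{n-1}$,
centered at $\bar X$, with the $t$-axis vertical and the $z$-axis along
$\nu(\bar X)$. Near $\bar X$ we then have
$$
G=\{z>v(t,y)\},\qquad v(0,0)=0,\quad \nabla v(0,0)=0.
$$

\noindent{\bf Condition T.}\ For each $\bar X\in T$ there is a $k\ge2$ with
$\partial_t^kv(0,0)\ne0$.

\medskip
\noindent{\bf Condition LC.}\ For each $\bar X\in T$, $v_{tt}\ge0$ in a
neighborhood of $(0,0)$.

\begin{thm}[{\cite[Theorem 1]{LN2}}]\label{thm1}
Under the Main Assumption and Conditions T and LC, $M$ is symmetric about a
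hyperplane $X_{n+1}=c$.
\end{thm}

It was conjectured in \cite{LN2} that the two conditions can be replaced by
\emph{Condition S}: each vertical tangent hyperplane has all of $M$ on one
side. Li, Yan and Yao \cite{LYY} proved this for $C^2$ hypersurfaces. They
need only \emph{Condition S$'$}: for some $r>0$ and all $\bar X\in T$, the
cylinder $|X'-\bar X'+r\nu'(\bar X)|=r$ is disjoint from $G$. For convex $M$,
Ghomi \cite{Gh} has recently treated all the elementary symmetric functions of
the principal curvatures. In both papers the hypotheses make $G$ the region
between two graphs from the outset.

\begin{rem}\label{rem1}
Conditions T and LC do not imply that $G$ is such a region, nor do they imply
Condition S$'$. Let $M$ be the image of the ellipsoid
$(r-2)^2+(\theta/10)^2+s^2=1$ under
$(r,\theta,s)\mapsto(r\cos\theta,r\sin\theta,s+\theta)$. This map takes
vertical lines to vertical lines, so $v_{tt}(0,0)>0$ at every point of $T$.
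But $M$ is a coil which passes over itself.
\end{rem}

Our proof gives more than Theorem \ref{thm1}. By a \emph{chord} we mean a
connected component of the intersection of $G$ with a vertical line. It is an
open segment with both ends on $M$.

\medskip
\noindent{\bf Condition N.}\ No chord has an end in $T$.

\begin{thm}\label{thm2}
If $M$ is of class $C^2$ and satisfies the Main Assumption and Condition N,
then $M$ is symmetric about a hyperplane $X_{n+1}=c$.
\end{thm}

Condition LC gives $v(t,0)\ge0$ for small $t$, so the vertical line through
$\bar X\in T$ misses $G$ near $\bar X$. Under Condition S or S$'$ this line
misses $G$ altogether. Each of the three conditions therefore implies
Condition N. Thus Theorem \ref{thm2} contains the theorem of \cite{LYY}, and
also

\begin{cor}
Theorem \ref{thm1} remains true without Condition T.
\end{cor}

\subsection{}
The proof in \cite{LN2} uses moving planes, with a barrier argument for a
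singular elliptic operator in place of the Hopf Lemma. We use instead two
quantities attached to a chord: the sum $u$ of the heights of its ends, and the
difference $W$ of the horizontal parts of the normals there. We show that
$\Div(uW)$ is nonnegative, that it is positive wherever $\nabla u\ne0$, and
that its integral is zero.

The pointwise part of this argument is not new. Integral formulas of this type
go back to Hopf and Voss \cite{HV}, see also Voss \cite{V} and Hsiung
\cite{Hs}. They compare closed hypersurfaces which correspond differentiably
along parallel lines and have equal mean curvatures. The work closest to ours
is \cite{LYY}. The function $u$, the field $W$, the inequality
$W\cdot\nabla u\ge0$ and the smallness of $W$ near the boundary all appear
there.

What is simplified here is the treatment of the vertical tangents, which is the
main difficulty in both \cite{LN2} and \cite{LYY}. In \cite{LYY} one proves
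that $\pi(M)$ has a $C^{1,1}$ boundary and that $M$ consists of two graphs over
its interior. A first variation of area turns the Main Assumption into an
equality. Another variation is then cut off at distance $\delta$ from the
boundary, and the error is controlled by estimating the volume of the boundary
layer and proving that $|W|=O(\sqrt\delta)$ in it. We need none of these steps,
nor the theory of mixed volumes used in \cite{Gh}. The first derivatives of $u$
and $W$ are integrable because $M$ has finite area, so we can integrate along
lines, and it suffices that $W\to0$, at no particular rate. Working on the set
of chords rather than on $\pi(M)$ takes care of shapes like that in Remark
\ref{rem1}. The method does rely on the divergence form of $H$, and we make no
claim about the general curvature functions of \cite[Theorem 2]{LN2}.

Section 2 contains the whole proof of Theorem \ref{thm1}. The extra step needed
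for Theorem \ref{thm2} is in Section 3.

\section{Proof of Theorem \ref{thm1}}

\subsection{}\label{sub21}
Conditions T and LC enter only through

\begin{lem}\label{lem1}
A vertical segment in $\overline G$ which contains a point $\bar X\in T$
consists of that point alone. In particular, Condition N holds.
\end{lem}

\noindent{\bf Proof.}\ By Condition LC, $v(t,0)\ge0$ for small $t$. By
Condition T, $t=0$ is an isolated zero of $v(t,0)$. So for small $t\neq0$ we
have $v(t,0)>0$, that is, $(t,0,0)\notin\overline G$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.}\ Translate $M$ so that $X_{n+1}>0$
on it, and let
$$
R:=\{A\in M\ |\ \nu_{n+1}(A)>0\}.
$$
The map $\pi:R\to\R^n$ is a local diffeomorphism, though possibly not one to
one. We use $x=\pi(A)$ as local coordinates on $R$. The changes of coordinates
are the identity, so $\partial_i$, $\nabla$, $\Div$ and the measure $dx$ are
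defined on all of $R$.

Each $A\in R$ is the lower end of exactly one chord, whose upper end we call
$B=B(A)$. Distinct chords are disjoint, so $A\mapsto B$ is one to one. By
Condition N, every chord arises in this way, and $\nu_{n+1}(B)<0$. Near the two
ends of a given chord, $G$ is therefore described by $X_{n+1}>a(X')$ and by
$X_{n+1}<b(X')$ respectively, with $a,b\in C^2$. The rest of the chord lies in
a compact subset of $G$. Hence, for all nearby $x$,
\begin{equation}\label{chord}
A=(x,a(x))\quad\mbox{and}\quad B=(x,b(x))\quad\mbox{are the ends of a chord.}
\end{equation}
So the heights $a$ and $b$ of the two ends are $C^2$ functions on $R$.

Let $\Phi(p):=p/\sqrt{1+|p|^2}$. The usual formulas for graphs read
\begin{align*}
\nu'(A)&=-\Phi(\nabla a), & nH(A)&=\Div\Phi(\nabla a),\\
\nu'(B)&=\Phi(\nabla b), & nH(B)&=-\Div\Phi(\nabla b).
\end{align*}
Define on $R$
$$
u:=a+b>0,\qquad W:=\nu'(B)-\nu'(A)=\Phi(\nabla b)+\Phi(\nabla a).
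$$
Since $\Phi$ is odd,
\begin{equation}\label{identity}
\Div(uW)=nu\,[H(A)-H(B)]
+[\Phi(\nabla b)-\Phi(-\nabla a)]\cdot[\nabla b+\nabla a].
\end{equation}
The first term on the right is nonnegative by the Main Assumption. As $\Phi$ is
the gradient of the strictly convex function $\sqrt{1+|p|^2}$, the second term
is nonnegative too, and it vanishes only where $\nabla b=-\nabla a$. We prove
below

\begin{prop}\label{prop1}
For $1\le i\le n$, the function $\partial_i(uW_i)$ is integrable on $R$, and
$$
\int_R\partial_i(uW_i)\,dx=0.
$$
\end{prop}

Summing over $i$ and using (\ref{identity}), we obtain $\nabla u\equiv0$ on
$R$. Assign to each point of $G$ the height $u/2$ of the midpoint of its chord.
In view of (\ref{chord}), this function is locally constant on $G$. Since $G$
is connected, it equals a constant $c$. Reflection in $X_{n+1}=c$ thus
preserves every chord, hence $G$, hence $M=\partial G$. \hfill$\Box$

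\subsection{}\label{sub22}
\noindent{\bf Proof of Proposition \ref{prop1}.}\
{\it Step 1: integrability.}\ Let $f\in C^1(M)$, and let $\nabla^Mf$ be its
gradient along $M$. The tangent vector $\partial_iB=(e_i,\partial_ib)$ has
length at most $\sqrt{1+|\nabla b|^2}$. Since $A\mapsto B$ is one to one,
$$
\int_R\big|\partial_i[f(B)]\big|\,dx
\le\max_M|\nabla^Mf|\int_R\sqrt{1+|\nabla b|^2}\,dx
\le\max_M|\nabla^Mf|\cdot\mbox{area}(M).
$$
The same bound holds for $f(A)$. Taking $f=X_{n+1}$ and $f=\nu_i$, we see that
$\partial_iu$ and $\partial_iW_i$ are integrable. As $u$ and $W$ are bounded,
$\partial_i(uW_i)$ is integrable.

\medskip
\noindent{\it Step 2: boundary values.}\ Let $\ell\subset\R^n$ be a line
parallel to the $x_i$-axis. Then $R\cap\pi^{-1}(\ell)$ is a one dimensional
manifold on which $x_i$ has no critical point. So each of its components
$\gamma$ is an arc, parametrized by $x_i$ in a bounded open interval. We claim
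that
\begin{equation}\label{ends}
W\to0\quad\mbox{at both ends of }\gamma.
\end{equation}
Take points $A_j\in\gamma$ whose parameters tend to an end of the interval. By
compactness it suffices to treat the case where $A_j\to P$ and $B(A_j)\to Q$
for some $P,Q\in M$. If $P$ were in $R$, the arc $\gamma$ would continue
through $P$. Hence $\nu_{n+1}(P)=0$. Moreover $[P,Q]$ is a limit of chords.
Thus
\begin{equation}\label{limit}
P\in T,\quad\mbox{and $[P,Q]$ is a vertical segment in }\overline G.
\end{equation}
Lemma \ref{lem1} gives $Q=P$. So $W(A_j)\to\nu'(Q)-\nu'(P)=0$, which proves
(\ref{ends}).

\medskip
\noindent{\it Step 3: integration.}\ Identify the set of lines $\ell$ with
$\R^{n-1}$ (a single point if $n=1$). Split $R$ into countably many disjoint
Borel sets, each lying in a coordinate patch, apply Fubini's theorem to each,
and add. This is allowed by Step 1, and gives
$$
\int_R\partial_i(uW_i)\,dx
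=\int_{\R^{n-1}}\Big(\sum_\gamma\int_\gamma\partial_i(uW_i)\,dx_i\Big)\,d\ell,
$$
where $\gamma$ runs over the components of $R\cap\pi^{-1}(\ell)$. For almost
every $\ell$ the inner integrals and their sum converge absolutely. Each of
these integrals is zero by the fundamental theorem of calculus, because $u$ is
bounded and (\ref{ends}) holds. This proves Proposition \ref{prop1}, and with
it Theorem \ref{thm1}. \hfill$\Box$

\section{Proof of Theorem \ref{thm2}}

Now $M$ may contain vertical segments, and the normal may turn along them. The
next lemma shows that almost every line $\ell$ avoids the segments where it
does. We use the elementary case of Sard's theorem: the critical values of a
$C^1$ map between manifolds of the same positive dimension form a set of
measure zero.

\begin{lem}\label{lem2}
Let $M$ be of class $C^2$, and fix $1\le i\le n$. For almost every line
$\ell\subset\R^n$ parallel to the $x_i$-axis, $\nu$ is constant on each
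vertical segment contained in $M\cap\pi^{-1}(\ell)$.
\end{lem}

\noindent{\bf Proof.}\ By the implicit function theorem,
$$
Z:=\{X\in T\ |\ \nabla^M\nu_{n+1}(X)\ne0\}
$$
is a $C^1$ submanifold of dimension $n-1$, possibly empty. At a point of $T$
the vertical unit vector $e$ is tangent to $M$, and the symmetry of $d\nu$
gives $\nabla^M\nu_{n+1}=d\nu(e)$ there.

Suppose that $\nu$ is not constant on some vertical segment in
$M\cap\pi^{-1}(\ell)$. This segment lies in $T$, and $d\nu(e)\neq0$ on an open
subsegment $J$. Hence $J\subset Z$. For $n=1$ this is impossible. For $n\ge2$,
consider the $C^1$ map $Z\to\R^{n-1}$ which deletes the coordinates $X_i$ and
$X_{n+1}$. It has the constant value $\ell$ on $J$, so $\ell$ is a critical
value. By Sard's theorem such $\ell$ form a set of measure zero. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.}\ Except for the passage from
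(\ref{limit}) to $\nu'(P)=\nu'(Q)$, the proof of Theorem \ref{thm1} uses only
the Main Assumption, Condition N and $M\in C^2$. Moreover, Step 3 needs
(\ref{ends}) only for almost every $\ell$. Since $\pi(P)\in\ell$, it suffices
by Lemma \ref{lem2} to show that the segment $[P,Q]$ in (\ref{limit}) lies
in $M$.

If it does not, it meets $G$ and so contains a chord. By Condition N, the lower
end $A$ of this chord belongs to $R$. As $P\in T$, the point $A$ lies strictly
above $P$, so the points just below $A$ belong to $[P,Q]\subset\overline G$.
But $\nu_{n+1}(A)>0$, so these points lie outside $\overline G$. This
contradiction proves Theorem \ref{thm2}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{A} A.D. Alexandrov, Uniqueness theorems for surfaces in the large. V,
Vestnik Leningrad Univ. 13 (1958), no. 19, 5--8.

\bibitem{Gh} M. Ghomi, Mean curvatures and symmetry of convex hypersurfaces,
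arXiv:2608.28410 (2026).

\bibitem{HV} H. Hopf and K. Voss, Ein Satz aus der Fl\"achentheorie im Grossen,
Arch. Math. 3 (1952), 187--192.

\bibitem{Hs} C.-C. Hsiung, Some global theorems on hypersurfaces,
Canadian J. Math. 9 (1957), 5--14.

\bibitem{Li} Y.Y. Li, Group invariant convex hypersurfaces with prescribed
Gauss--Kronecker curvature, in Multidimensional complex analysis and partial
differential equations (S\~ao Carlos, 1995), Contemp. Math. 205,
Amer. Math. Soc., 1997, 203--218.

\bibitem{Li2} Y.Y. Li, Symmetry of hypersurfaces and the Hopf Lemma,
arXiv:2205.04629 (2022).

\bibitem{LN1} Y.Y. Li and L. Nirenberg, A geometric problem and the Hopf
Lemma. I, J. Eur. Math. Soc. 8 (2006), 317--339.

\bibitem{LN2} Y.Y. Li and L. Nirenberg, A geometric problem and the Hopf
Lemma. II, Chinese Ann. Math. Ser. B 27 (2006), 193--218; arXiv:math/0601704.

\bibitem{LYY} Y.Y. Li, X. Yan and Y. Yao, Symmetry of hypersurfaces with
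ordered mean curvature in one direction, Calc. Var. Partial Differential
Equations 60 (2021); arXiv:1910.04348.

\bibitem{V} K. Voss, Einige differentialgeometrische Kongruenzs\"atze f\"ur
geschlossene Fl\"achen und Hyperfl\"achen, Math. Ann. 131 (1956), 180--218.

\end{thebibliography}

\end{document}
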